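\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,indentfirst}

\def\cl#1{{\mathcal #1}}
\def\tr{\mathop{\rm Tr}\nolimits}
\def\Sp{\mathop{\rm Sp}\nolimits}
\def\Spabs{\mathop{\rm Spabs}\nolimits}
\def\Sym{\mathop{\rm Sym}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}
\def\mm{{\mathfrak m}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{Exact asymptotics of unbiased quantum estimation\\ for non-differentiable models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum Hammersley-Chapman-Robbins and Barankin inequalities bound the error of unbiased estimators without smoothness assumptions. The best possible bound of this kind is the least Mean Square Error (MSE) $B_n$ of an unbiased estimator on $n$ copies. We determine the asymptotics of $B_n$ for every model on a finite dimensional space, at every invertible state, for scalar and vector valued quantities. Apart from the cases $B_n\equiv0$ and $B_n\equiv\infty$, only two behaviors occur. Either $n^kB_n$ converges to a positive limit for an integer $k$, or $B_n$ decreases exponentially. We identify the integer, the limit and the exponent. The main idea is to take test points from the complex Zariski closure of the model. These points need not be hermitian, and a qubit example shows that non-hermitian points are needed for the correct exponent.
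\end{abstract}

\section{Introduction}

How accurately an unknown state can be estimated from $n$ copies is one of the oldest questions of quantum statistics (\cite{helstrom,holevo}). The state is known to belong to a family, the {\it model}, and a function $g$ of its parameter is to be estimated. The standard answers, the Cram\'er-Rao and Holevo bounds, require a differentiable model.

Tsuda and Matsumoto \cite{tm} removed this requirement. They compared the true state with other states of the model, the {\it test points}, and obtained the quantum Hammersley-Chapman-Robbins-Kshirsagar (QHCRK) and quantum Koike (QK) inequalities. Their asymptotic bounds use the Right Logarithmic Derivative (RLD) and are not attainable in general. They left the completion of the asymptotic theory open, and asked in particular for bounds based on the Symmetric Logarithmic Derivative (SLD).

Gessner and Smerzi \cite{gs} later placed such inequalities in a hierarchy. For scalar $g$, its supremum is the {\it quantum Barankin bound} $B_n$, the least MSE of an unbiased estimator. This is a variational formula on the $n$-copy space, and it does not show how $B_n$ depends on $n$. A bound with fixed test points decreases exponentially (\cite{ggs}), even when $B_n$ is of order $1/n$. Recent work evaluates the bounds with given test points for Gaussian states (\cite{reichert,mukho}). When the model consists of all states and $g$ is scalar, the best estimator is a quantum U-statistic, whose variance is known (\cite{gb,dwc}). To our knowledge, the behavior of $B_n$ for a general model has not been determined.

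This paper determines it for an arbitrary set of states on a finite dimensional space. As in \cite{tm}, the true state $\rho$ is invertible. Suppose that $g$ is not constant and has an unbiased estimator for some $n$. Take the states at which $g$ differs from its true value, and let $\cl Z$ be the set of all complex matrices satisfying every polynomial equation that these states satisfy. We prove that
\[
\begin{array}{ll}
\displaystyle
\log B_n=-n\log\min_{z\in\cl Z}\min_{0\le s\le1}\tr(z^\dagger\rho^{-s}z\rho^{s-1})+O(\log n)
&\mbox{if }\rho\notin\cl Z,\\[3mm]
\displaystyle
B_n=(\Gamma+o(1))\binom nk^{-1}&\mbox{if }\rho\in\cl Z.
\end{array}
\]
The integer $k$ is an order of vanishing of $g$. The constant $\Gamma>0$ is the value of a Gaussian measurement problem, which reduces to a finite dimensional minimization if $g$ is scalar or $k=1$. Thus the lower bounds of \cite{tm} for unbiased estimators are replaced by asymptotic equalities. We also give the SLD bounds asked for in \cite{tm}, and disprove two lower bounds conjectured there.

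Section \ref{sec:pre} recalls earlier results and fixes the setting. The theorems are stated in Section \ref{sec:new}, applied in Section \ref{sec:ex}, and proved in Section \ref{sec:proof}. Section \ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Classical estimation theory}

Barankin \cite{barankin} showed that the inequalities with finitely many test points, taken together, give the least variance of an unbiased estimator at a given point. The mean of an estimator on $n$ samples is a polynomial in the distribution (Halmos \cite{halmos}), and its variance splits according to the degree (Hoeffding \cite{hoeffding}). Ideals of polynomials and of analytic functions were introduced into unbiased estimation by Kagan and Palamodov \cite{kp} and Linnik \cite{linnik}, who studied exponential families at a fixed sample size. We use all of these ideas.

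\subsection{Quantum estimation theory}

Let $\cl H=\C^d$, and let $\cl L(\cl H)$ be the set of operators on $\cl H$. Consider a model $\{\rho_\eta;\eta\in\Theta\}$, where $\Theta$ is any set, and a non-constant function $g=(g_1,\dots,g_m):\Theta\to\R^m$. We fix the true value $\theta$, subtract a constant so that $g(\theta)=0$, and assume
\[
\rho:=\rho_\theta>0 .
\]
The other states may have any rank. Matrix elements refer to an eigenbasis of $\rho$, with eigenvalues $p_i$.

An estimator is a POVM $M$ on $\cl H^{\otimes n}$ with outcomes in $\R^m$. The outcomes need not lie in $g(\Theta)$. Its MSE matrix is $V_\theta(M)=\int xx^T\tr(\rho^{\otimes n}M(dx))$. We write $\Sp$ for the trace of an $m\times m$ matrix and $\Spabs$ for the sum of its singular values.

\begin{definition}\rm
$M$ is {\it unbiased} if $\int x\tr(\rho_\eta^{\otimes n}M(dx))=g(\eta)$ for all $\eta\in\Theta$. We put
\[
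B_n=\inf\{\Sp V_\theta(M);\ M\mbox{ is unbiased}\}.
\]
\end{definition}
A weight matrix $G$ is included by replacing $g$ with $G^{1/2}g$. The following facts are standard.

\begin{proposition}[\cite{holevo}]\label{prop:holevo}
(a) For a POVM $M$ on any Hilbert space, a vector $\psi$ and a complex function $\varphi$,
\[
\Big\|\int\varphi(x)M(dx)\psi\Big\|^2\le\int|\varphi(x)|^2\langle\psi,M(dx)\psi\rangle .
\]
The vector on the left is well defined whenever the right side is finite.

(b) If $V$ is real symmetric, $Z$ is hermitian and $V\ge Z$, then $\Sp V\ge\Sp\Re Z+\Spabs\Im Z$.
\end{proposition}

\subsection{Estimators as polynomials}

Let $\cl A=\{z\in\cl L(\cl H);\tr z=1\}$, and let $\cl P$ be the ring of polynomials on this complex affine space. A polynomial is {\it real} if it is real on hermitian matrices. We write $f=\sum_jf^{(j)}$, where $f^{(j)}$ is homogeneous of degree $j$ in $z-\rho$. Let $\mm_z$ be the ideal of polynomials vanishing at $z$, let $\mm=\mm_\rho$, and let
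\[
\cl I=\{f\in\cl P;\ f(\rho_\eta)=0\mbox{ for all }\eta\in\Theta\}.
\]

If $\deg f\le n$, homogenization and polarization give a unique permutation invariant operator $T_n(f)$ on $\cl H^{\otimes n}$ such that
\[
\tr(T_n(f)z^{\otimes n})=f(z)\qquad(z\in\cl A).
\]
It is hermitian exactly when $f$ is real.

The mean of an estimator with finite MSE is a polynomial in the state. Hence $B_n=\infty$ for all $n$, unless each $g_i(\eta)$ is a real polynomial in $\rho_\eta$. We assume the latter, except in Sections \ref{sec:weak} and \ref{sec:gauss}, and denote these polynomials again by $g_i$. They are determined modulo $\cl I$.

\begin{definition}\rm
$\cl Z$ is the Zariski closure in $\cl A$ of $\{\rho_\eta;g(\eta)\ne0\}$, that is, the common zero set of all polynomials vanishing on these states. The {\it order} of $g$ at $\theta$ is
\[
k=\sup\{j;\ g_i\in\cl I+\mm^j\mbox{ for all }i\}\in\{1,2,\dots,\infty\}.
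\]
\end{definition}
Every element of $\cl I$ vanishes on $\cl Z$, so $g(z)\in\C^m$ is well defined for $z\in\cl Z$.

\section{New inequalities and their attainability}\label{sec:new}

\subsection{Non-asymptotic theory}

For $z\in\cl L(\cl H)$ and $0\le s\le1$, put
\begin{equation}\label{eq:Q}
Q_s(z)=\tr(z^\dagger\rho^{-s}z\rho^{s-1})=\sum_{i,j}\frac{|z_{ij}|^2}{p_i^sp_j^{1-s}},
\qquad Q(z)=\min_{0\le s\le1}Q_s(z).
\end{equation}
On $\cl A$ we have $Q_s(z)=1+Q_s(z-\rho)$, so that $Q(z)>1$ unless $z=\rho$. Let $\kappa_s=2s^s(1-s)^{1-s}\in[1,2]$.

\begin{definition}\rm
The {\it Zariski tangent space} $\cl T$ consists of the traceless hermitian matrices $v$ such that $\partial_vf(\rho)=0$ for all $f\in\cl I$. We put
\[
C^H=\min_X\{\Sp\Re Z(X)+\Spabs\Im Z(X)\},\qquad Z(X)=[\tr\rho X_iX_j],
\]
where $X_1,\dots,X_m$ are hermitian, $\tr\rho X_i=0$, and $\tr vX_i=\partial_vg_i(\rho)$ for all $v\in\cl T$.
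\end{definition}
This is Holevo's functional with $\cl T$ in place of the usual tangent space. Only polynomials are differentiated, never the model.

\begin{theorem}\label{th:finite}
For all $n$, all $z\in\cl Z\setminus\{\rho\}$ and all $s\in[0,1]$,
\begin{align}
B_n&\ge\frac{|g(z)|^2}{\kappa_sQ_s(z)^n-1},\label{eq:complex}\\
B_n&\ge C^H/n.\label{eq:zariski}
\end{align}
\end{theorem}

\begin{remark}\rm
The one-sided RLD QHCRK inequality of \cite{tm} has the denominator $Q_1(\rho_\eta)^n-1$. With $z=\rho_\eta$ and $s=1/2$, the denominator in (\ref{eq:complex}) is $Q_{1/2}(\rho_\eta)^n-1$, which is strictly smaller unless $[\rho,\rho_\eta]=0$. The main gain, however, is that $z$ need not be a state.
\end{remark}

\subsection{Asymptotic theory}

There are two cases. The equivalence within each case is Lemma \ref{lem:krull}.
\smallskip\\
{\bf Case 1} \ $\rho\notin\cl Z$, or equivalently $k=\infty$.\\
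{\bf Case 2} \ $\rho\in\cl Z$, or equivalently $k<\infty$.

\subsubsection*{Exponential case}

\begin{theorem}\label{th:exp}
If $\rho\notin\cl Z$, then $Q_*=\min_{z\in\cl Z}Q(z)>1$, and there is a constant $C$ such that
\[
n^{-C}Q_*^{-n}\le B_n\le n^CQ_*^{-n}
\]
for all large $n$.
\end{theorem}

\begin{remark}\label{rem:finite}\rm
For a state $\tau$, the function $s\mapsto Q_s(\tau)$ is convex and symmetric about $1/2$. Hence $\log Q(\tau)=\log Q_{1/2}(\tau)$, which is the sandwiched R\'enyi divergence $\widetilde D_2(\tau\|\rho)$. For a finite model, the exponent is therefore
\[
\log Q_*=\min_{\eta:\,g(\eta)\ne0}\widetilde D_2(\rho_\eta\|\rho).
\]
For two states, this exponent also follows by combining \cite{gs} with the regularization of measured R\'enyi divergences in \cite{mo}. For infinite models the last formula is false in general, as Section \ref{sec:segment} shows.
\end{remark}

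\subsubsection*{Power law case}

Let $k<\infty$, and choose the real representatives $g_i$ in $\mm^k$. For $j\ge1$, let
\[
\cl I_j=\{f^{(j)};\ f\in\cl I\cap\mm^j,\ f\mbox{ real}\}.
\]
These are the equations of the algebraic tangent cone of the model at $\rho$. Put
\begin{equation}\label{eq:gamma}
\gamma=\sum_{i=1}^m\min_{h\in\cl I_k}\tr\big(\rho^{\otimes k}\,T_k(g_i^{(k)}+h)^2\big).
\end{equation}

For $m>1$, the cost of a joint measurement also enters. Let $\cl K$ be $\cl L(\cl H)$ with the Hilbert-Schmidt inner product, let $\Psi=\rho^{1/2}$, and let $\cl K_0=\Psi^\perp$. Consider the Fock space $\cl F=\bigoplus_{j\ge0}\Sym^j\cl K_0$, with vacuum $\Omega$ and field operators $\Phi(u)=a^\dagger(u)+a(u)$. Let $\cl M$ be the von Neumann algebra generated by the operators $e^{{\rm i}\Phi(X\Psi)}$, where $X$ is hermitian and $\tr\rho X=0$. With the vacuum state, this is the Gaussian system of the quantum central limit theorem.

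A polynomial $h$ which is homogeneous of degree $j$ in $z-\rho$ defines a vector $\widehat h=T_j(h)\Psi^{\otimes j}$. It lies in $\Sym^j\cl K_0$ by Lemma \ref{lem:fock}. Let $\cl E_0$ be the closed real span of $\{\widehat h;h\in\cl I_j,\ j\ge1\}$, and let $\cl E_i=\widehat{g_i^{(k)}}+\cl E_0$ for $i=1,\dots,m$.

\begin{definition}\label{def:Gamma}\rm
$\Gamma$ is the infimum of $\int|x|^2\langle\Omega,M(dx)\Omega\rangle$ over the POVM's $M$ on $\R^m$ with values in $\cl M$ such that $\int x_iM(dx)\Omega\in\cl E_i$ for $i=1,\dots,m$.
\end{definition}

\begin{theorem}\label{th:power}
If $\rho\in\cl Z$, then
\[
\lim_{n\to\infty}\binom nkB_n=\Gamma,\qquad 0<\gamma\le\Gamma\le m\gamma .
\]
In particular, $\Gamma=\gamma$ if $m=1$. If $k=1$, then $\Gamma=C^H$, so that (\ref{eq:zariski}) is asymptotically attained by exactly unbiased estimators.
\end{theorem}

The special case $\cl I=\{0\}$, $m=1$ is the variance asymptotics of quantum U-statistics (\cite{gb,dwc}).

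\subsection{Asymptotic theory without exact unbiasedness}\label{sec:weak}

Theorems 3 and 4 of \cite{tm} allow some bias and a separable $\cl H$. We give their SLD versions in the same generality. Here $m=1$, $g$ is arbitrary, and $Q_s$ is defined by the sum in (\ref{eq:Q}). For a state $\tau$, let
\[
\chi(\tau)=Q_{1/2}(\tau)-1,\qquad
\chi^S(\tau)=\sum_{i,j}\frac{2|(\tau-\rho)_{ij}|^2}{p_i+p_j}\le\chi(\tau).
\]
In the notation of \cite{tm}, $\chi^S(\rho_{\theta+\delta})=\delta^2J^{S,1}_{\theta,\delta}$. Let $e_n(\tau)$ be the mean of an estimator $M_n$ under $\tau^{\otimes n}$, and let $b_n(\eta)=e_n(\rho_\eta)-g(\eta)$ be its bias.

\begin{theorem}\label{th:sld}
If $e_n(\tau)$ exists and $\chi(\tau)$ and $V_\theta(M_n)$ are finite, then
\begin{equation}\label{eq:sld}
(e_n(\tau)-e_n(\rho))^2\le V_\theta(M_n)\big\{n\chi^S(\tau)+(1+\chi(\tau))^n-1-n\chi(\tau)\big\}.
\end{equation}
This has the following consequences.

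(a) If $g(\eta)\ne0$ and $|b_n(\theta)|,|b_n(\eta)|\le|g(\eta)|/3$ for large $n$, then
\[
\liminf_{n\to\infty}\frac1n\log V_\theta(M_n)\ge-\log Q_{1/2}(\rho_\eta).
\]

(b) Let $\Theta$ be an interval, let $g$ have a right derivative $g'\ne0$ at $\theta$, and let $c_n\to\infty$. Assume that $c_nb_n(\theta+h/c_n)\to0$ for all small $h\ge0$, and that
\[
J^R=\limsup_{h\to+0}\limsup_{n\to\infty}h^{-2}\big(Q_1(\rho_{\theta+h/c_n})^n-1\big)<\infty .
\]
Then
\[
\liminf_{n\to\infty}c_n^2V_\theta(M_n)\ge\frac{(g')^2}{J^S},\qquad
J^S=\liminf_{h\to+0}\limsup_{n\to\infty}\frac{n\chi^S(\rho_{\theta+h/c_n})}{h^2}\le J^R.
\]
The same holds from the left.
\end{theorem}

The bounds in \cite{tm} have $Q_1$ in (a) and $J^R$ in (b). For a finite model on $\C^d$, Remark \ref{rem:finite} shows that the best of the bounds (a) is attained, even with zero bias.

\section{Examples}\label{sec:ex}

For a qubit we write $z=(I+x_1\sigma_1+x_2\sigma_2+x_3\sigma_3)/2$, with the Pauli matrices $\sigma_i$ and $x\in\C^3$. In the first two examples the true state is $x=(0,0,r)$, where $0<r<1$.

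\subsection{A state and a segment}\label{sec:segment}

Let $a>0$ and $a^2+r^2<1$. The model consists of $\rho$, where $g=0$, and a short segment $\{(a,t,r);|t|<t_0\}$, where $g=1$. Then $\cl Z=\{(a,t,r);t\in\C\}$. At the non-hermitian point $t={\rm i}ar$ we have $z_{12}=ap_1$ and $z_{21}=ap_2$, so that $Q_1(z)=1+a^2$. This gives a lower bound by (\ref{eq:complex}). On the other hand, the observable
\[
\frac{(I+a\sigma_1)^{\otimes n}-I}{(1+a^2)^n-1}
\]
is unbiased. Together,
\[
\frac1{2(1+a^2)^n-1}\le B_n\le\frac1{(1+a^2)^n-1},
\]
and the exponent is $\log(1+a^2)$.

A QHCRK, QK or Barankin bound with a fixed finite set of test points is at most the value of $B_n$ for a finite submodel. By Remark \ref{rem:finite}, it decreases with exponent at least
\[
\log\Big(1+\frac{a^2}{\sqrt{1-r^2}}\Big)>\log(1+a^2).
\]
Every such bound is thus exponentially smaller than $B_n$, while one complex test point gives $B_n$ up to a factor $2+o(1)$. The ratio of the two exponents is unbounded: take $a^2=(1-r^2)/2$ and let $r\to1$.

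\subsection{Curves in the Bloch ball}

Consider the model $x=(\eta,\varphi(\eta),r)$ on a small interval around $\theta=0$.

For $\varphi(\eta)=|\eta|$, the ideal $\cl I$ is generated by $x_3-r$ and $x_2^2-x_1^2$, and $\cl T$ is spanned by $\sigma_1$ and $\sigma_2$. Let $g=(\eta,\varphi(\eta))$. The admissible operators are $X_i=\sigma_i+\lambda_i(\sigma_3-r)$, and $\lambda_i=0$ is optimal. Hence
\[
nB_n\to2+2r .
\]
The term $2r$ is the cost of non-commutativity, although the parameter is scalar.

In the same model, $g=\eta^2$ has order two. Multiples of $x_3-r$ only add orthogonal terms in (\ref{eq:gamma}). It remains to minimize the second moment of $(1-\lambda)\sigma_1^{\otimes2}+\lambda\sigma_2^{\otimes2}$, which is $(1-\lambda)^2+\lambda^2-2\lambda(1-\lambda)r^2$. Thus $\gamma=(1-r^2)/2$ and $n^2B_n\to1-r^2$.

For $\varphi(\eta)=e^\eta-1$, the model is analytic and its SLD Fisher information is $2$. The graph of $\varphi$ lies on no algebraic curve, so $\cl I$ is generated by $x_3-r$, and $\cl T$ is the same plane as before. For $g=\eta$, inequality (\ref{eq:zariski}) and the sample mean of $\sigma_1$ give $B_n=1/n$. This is twice the Cram\'er-Rao bound for every $n$. The Zariski tangent space is therefore needed even for smooth models.

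\subsection{Singular submodels of the Gaussian state model}\label{sec:gauss}

Tsuda and Matsumoto studied two thermal modes with quadrature variance $\sigma^2$. The first mode is displaced by the positive part of the parameter, and the second by its negative part. They proved $V_0(M)\ge2\sigma^2$ for a scalar parameter and $\Sp V_0(M)\ge4\sigma^2+2$ for a two dimensional one. They conjectured that these bounds hold at every point. These models are infinite dimensional, but a direct construction shows that both bounds fail at every $\theta\ne0$. Related constructions for sparse normal means appear in \cite{jung}.

Let $X$ and $Y$ be independent normal variables with variance $v$ and means $\max(\eta,0)$ and $\min(\eta,0)$. For a fixed $\theta\ge0$, put
\[
\widehat\eta=X+w(X)Y,\qquad w(X)=\exp\Big(-\frac{\theta X}v-\frac{\theta^2}{2v}\Big).
\]
If $\eta\ge0$, then $Y$ has mean zero. If $\eta\le0$, then $X$ has mean zero and $w(X)$ has mean one. So $\widehat\eta$ is unbiased on $\R$. At $\eta=\theta$, the mean of $w(X)^2$ is $e^{-\theta^2/v}$, and the MSE is
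\[
v(1+e^{-\theta^2/v}).
\]
The case $\theta\le0$ is symmetric.

In the scalar model, measure the displaced quadrature of both modes, so that $v=\sigma^2$. In the two dimensional model, apply the coherent state measurement to both modes, so that $v=\sigma^2+1/2$, and treat the coordinates separately. For $\theta\ne0$, the resulting errors are strictly below $2\sigma^2$ and $4\sigma^2+2$.

\section{Proofs}\label{sec:proof}

We begin with three lemmas. The letters $c$ and $C$ denote positive constants independent of $n$. For $\deg f\le n$ and $T=T_n(f)$, put
\begin{equation}\label{eq:norm}
\|f\|_n^2=\frac12\tr\rho^{\otimes n}(T^\dagger T+TT^\dagger)=\sum_{I,J}|T_{JI}|^2\,\frac{p_I+p_J}2 .
\end{equation}
Here $I,J\in\{1,\dots,d\}^n$ and $p_I=\prod_lp_{I_l}$.

\begin{lemma}\label{lem:reduce}
Let $\beta_n=\sum_i\min\{\|f\|_n^2;\ f\in g_i+\cl I,\ \deg f\le n\}$, where an empty minimum is $\infty$. The minima may be restricted to real $f$, and $\beta_n\le B_n\le m\beta_n$.
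\end{lemma}
{\bf Proof.} \ The map $f(z)\mapsto\overline{f(z^\dagger)}$ preserves $g_i+\cl I$ and the norm. Averaging $f$ with its image proves the first claim.

Averaging a POVM over permutations of the copies does not change its distribution under any $\tau^{\otimes n}$. So let $M$ be unbiased and permutation invariant, with finite MSE. Then $\int x_iM(dx)=T_n(f_i)$ for real polynomials $f_i\in g_i+\cl I$. Proposition \ref{prop:holevo}(a), with $\psi=\Psi^{\otimes n}$, gives
\begin{equation}\label{eq:gram}
V_\theta(M)\ge\big[\tr\rho^{\otimes n}T_n(f_i)T_n(f_j)\big].
\end{equation}
Hence $B_n\ge\beta_n$.

Conversely, take real minimizers $f_i$. Choose $i$ uniformly at random and measure $T_n(f_i)$. Report $m$ times the result in coordinate $i$, and zero in the other coordinates. This estimator is unbiased, with MSE $m\beta_n$.\hfill$\Box$

\begin{lemma}\label{lem:krull}
A point $z\in\cl A$ lies outside $\cl Z$ if and only if $g_i\in\cl I+\mm_z^j$ for all $i$ and $j$.
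\end{lemma}
{\bf Proof.} \ A polynomial $a$ vanishes on $\cl Z$ exactly when $ag_i\in\cl I$ for all $i$. If $z\notin\cl Z$, choose such an $a$ with $a(z)=1$. Then $g_i$ is congruent modulo $\cl I$ to $(1-a)^jg_i\in\mm_z^j$.

For the converse we use Krull's intersection theorem (\cite{am}, Theorem 10.17): for an ideal $\mathfrak a$ of a Noetherian ring, each element of $\bigcap_j\mathfrak a^j$ is annihilated by an element of $1+\mathfrak a$. Applied in $\cl P/\cl I$, it gives $a_i$ with $a_i(z)=1$ and $a_ig_i\in\cl I$. The product of the $a_i$ vanishes on $\cl Z$ but not at $z$.\hfill$\Box$

\medskip
The next lemma is the quantum Hoeffding decomposition (\cite{gb}), written in Fock space. Every vector of $\Sym^n\cl K=\Sym^n(\C\Psi\oplus\cl K_0)$ has a unique expression
\[
\sum_{j=0}^n\binom nj^{-1/2}\sum_{|S|=j}(\zeta_j)_S\otimes\Psi^{\otimes S^c},\qquad\zeta_j\in\Sym^j\cl K_0,
\]
where $S\subset\{1,\dots,n\}$ indicates the tensor factors. The terms are mutually orthogonal. Mapping this vector to $\sum_j\zeta_j$ therefore defines an isometry $U_n:\Sym^n\cl K\to\cl F$. Its range is the subspace with at most $n$ particles.

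\begin{lemma}\label{lem:fock}
If $\deg f\le n$, then $\widehat{f^{(j)}}\in\Sym^j\cl K_0$ and
\[
U_n\big(T_n(f)\Psi^{\otimes n}\big)=\sum_{j=0}^n\binom nj^{-1/2}\widehat{f^{(j)}} .
\]
\end{lemma}
{\bf Proof.} \ Let $Y_j=T_j(f^{(j)})$. As a function on $\cl L(\cl H)$, $\tr(Y_jz^{\otimes j})$ depends only on $z-(\tr z)\rho$. By polarization, the partial expectation of $Y_j$ in the state $\rho$ on any one factor vanishes. This means that $Y_j\Psi^{\otimes j}\in\cl K_0^{\otimes j}$. The operator $\sum_j\binom nj^{-1}\sum_{|S|=j}(Y_j)_S$ is permutation invariant, and its trace against $z^{\otimes n}$ is $f(z)$ on $\cl A$. So it equals $T_n(f)$, and the formula follows.\hfill$\Box$

\subsection{Proof of Theorem \ref{th:finite}}

The weighted arithmetic-geometric mean inequality gives $2/(u+v)\le\kappa_su^{-s}v^{s-1}$ for $u,v>0$. Apply Schwarz's inequality to $f(z)=\sum_{I,J}T_{JI}(z^{\otimes n})_{IJ}$ and use (\ref{eq:norm}). We obtain
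\begin{equation}\label{eq:point}
|f(z)|^2\le\|f\|_n^2\sum_{I,J}\frac{2|(z^{\otimes n})_{IJ}|^2}{p_I+p_J}\le\kappa_sQ_s(z)^n\|f\|_n^2\qquad(z\in\cl A).
\end{equation}
Let $K=\kappa_sQ_s(z)^n>1$ and $f\in g_i+\cl I$. Since $f(\rho)=0$, we have $\|f+\lambda\|_n^2=\|f\|_n^2+|\lambda|^2$ for every constant $\lambda$. Applying (\ref{eq:point}) to $f+\lambda$ with $\lambda=f(z)/(K-1)$ gives $|f(z)|^2\le(K-1)\|f\|_n^2$. For $z\in\cl Z$ we have $f(z)=g_i(z)$. Summing over $i$ and using Lemma \ref{lem:reduce} proves (\ref{eq:complex}).

The right side of (\ref{eq:gram}) is the Gram matrix of the vectors $U_n(T_n(f_i)\Psi^{\otimes n})$. It dominates the Gram matrix of their one-particle components. By Lemma \ref{lem:fock}, the latter is $Z(X)/n$ with $X_i=T_1(f_i^{(1)})$. The differentials at $\rho$ of the real elements of $\cl I$ form the annihilator of $\cl T$. Hence the admissible $X_i$ in the definition of $C^H$ are exactly the operators $T_1(f^{(1)})$ with real $f\in g_i+\cl I$. Proposition \ref{prop:holevo}(b) now gives (\ref{eq:zariski}).\hfill$\Box$

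\subsection{Proof of Theorem \ref{th:exp}}

The functions $Q_s^{1/2}$ are norms on $\cl L(\cl H)$, equivalent to the Hilbert-Schmidt norm uniformly in $s$. So $Q^{1/2}$ is Lipschitz and has compact sublevel sets. The set $\cl Z$ is closed and non-empty and does not contain $\rho$. Hence $Q_*$ is attained at some $z_0\in\cl Z$, and $Q_*>1$. By Lemma \ref{lem:reduce}, it suffices to estimate $\beta_n$.

\subsubsection*{Lower bound}

It may happen that $g(z_0)=0$, so we use derivatives at $z_0$. By Lemma \ref{lem:krull}, there are $i$ and $j$ with $g_i\notin\cl I+\mm_{z_0}^{j+1}$. Choose a linear functional $\ell$ on $\cl P$ which vanishes on $\cl I+\mm_{z_0}^{j+1}$ and satisfies $\ell(g_i)=1$. It is a linear combination of derivatives of order at most $j$ at $z_0$.

Let $f\in g_i+\cl I$ and $\deg f\le n$. Cauchy's estimates on the ball in $\cl A$ with center $z_0$ and radius $1/n$, followed by (\ref{eq:point}), give
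\[
1=\ell(f)\le Cn^j\big(Q_*^{1/2}+C/n\big)^n\|f\|_n .
\]
Hence $\beta_n\ge cn^{-2j}Q_*^{-n}$.

\subsubsection*{Upper bound}

We multiply $g_i$ by a polynomial which equals one on $\cl Z$ and has small norm. Finding it is an extension problem of the kind studied by Zhang \cite{zhang} and Bost \cite{bost}. We solve it through a generating function, using the following case of Skoda's division theorem.

\begin{proposition}[\cite{skoda}, Th\'eor\`eme 1]\label{prop:skoda}
Let $A=(A_0,\dots,A_q)$ be holomorphic on a pseudoconvex domain $\cl D\subset\C^D$, and let $b=\min(D,q)$. If $\int_{\cl D}|A|^{-4b-2}<\infty$, there is a holomorphic $u=(u_0,\dots,u_q)$ on $\cl D$ such that
\[
\sum_{l=0}^qu_lA_l=1,\qquad\int_{\cl D}|u|^2|A|^{-4b}\le2\int_{\cl D}|A|^{-4b-2}.
\]
\end{proposition}

{\bf Step 1} \ Let $D=d^2$, $n\ge2$, $R_n=(1-1/n)^2Q_*$ and
\[
\cl D_n=\{z\in\cl L(\cl H);\ Q(z)<R_n\}=\bigcup_{0\le s\le1}\{Q_s<R_n\}.
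\]
This is a bounded complete Reinhardt domain in the coordinates $z_{ij}$. In the variables $t_{ij}=\log|z_{ij}|$, it is the projection of the convex set
\[
\Big\{(t,s);\ 0\le s\le1,\ \sum_{i,j}\exp\big(2t_{ij}-s\log p_i-(1-s)\log p_j\big)<R_n\Big\}.
\]
So $\cl D_n$ is logarithmically convex, and hence pseudoconvex (\cite{hormander}, Sections 2.5 and 2.6).

{\bf Step 2} \ Take generators of the ideal of $\cl Z$ in $\cl P$, and extend them to homogeneous polynomials $A_1,\dots,A_q$ on $\cl L(\cl H)$. Put $A_0=1-\tr z$. The common zero set of $A_0,\dots,A_q$ in $\cl L(\cl H)$ is $\cl Z$. \L ojasiewicz's inequality (\cite{bm}) gives $|A(z)|\ge c\dist(z,\cl Z)^C$ on the compact set $\{Q\le Q_*\}$.

Since $Q^{1/2}$ is Lipschitz and $Q\ge Q_*$ on $\cl Z$, we have $\dist(\cl D_n,\cl Z)\ge c/n$. Thus $n^{-C}\le|A|\le C$ on $\cl D_n$. Proposition \ref{prop:skoda} yields holomorphic functions $u_l$, depending on $n$, such that
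\begin{equation}\label{eq:division}
(1-\tr z)u_0+\sum_{l=1}^qu_lA_l=1,\qquad\int_{\cl D_n}|u_0|^2\le n^C .
\end{equation}

{\bf Step 3} \ Expand $u_0=\sum_jP_j$ into homogeneous polynomials in $z$, and compare degrees in (\ref{eq:division}). The polynomials $P_0-1$ and $P_j-(\tr z)P_{j-1}$ belong to the ideal generated by $A_1,\dots,A_q$. Hence $P_j=1$ on $\cl Z$ for every $j$.

Extend each $g_i$ to a homogeneous polynomial $G_i$ of a fixed degree $\nu$. For $n\ge\nu$, put $F=G_iP_{n-\nu}$ and $f=F|_{\cl A}$. At every state of the model, either $g=0$ or the state lies in $\cl Z$. Therefore $f\in g_i+\cl I$, and $\deg f\le n$.

{\bf Step 4} \ Write $F=\sum_{|\alpha|=n}c_\alpha z^\alpha$ and $T=T_n(f)$. There are $n!/\alpha!$ pairs $(I,J)$ with $(z^{\otimes n})_{IJ}=z^\alpha$, and $T_{JI}=c_\alpha\alpha!/n!$ for each of them. On the unit ball of $\C^D$, the monomials are orthogonal and $\int|z^\alpha|^2=\pi^D\alpha!/(n+D)!$. Rescaling the coordinates gives
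\[
\int_{\{Q_s<R_n\}}|F|^2=\pi^D(\det\rho)^d\,R_n^{n+D}\frac{n!}{(n+D)!}\sum_{I,J}|T_{JI}|^2p_I^sp_J^{1-s}.
\]
The ellipsoid $\{Q_s<R_n\}$ lies in $\cl D_n$. On it, the $P_j$ are mutually orthogonal and $|G_i|\le C$. So the left side is at most $n^C$ by (\ref{eq:division}). By (\ref{eq:norm}), the average of the last sum over $s=0$ and $s=1$ is $\|f\|_n^2$. Hence
\[
\|f\|_n^2\le n^CR_n^{-n}\le16\,n^CQ_*^{-n}.
\]
Summing over $i$ completes the proof.\hfill$\Box$

\subsection{Proof of Theorem \ref{th:power}}

We show that the unbiasedness constraints converge, and then that the measurements converge. Passing to a Gaussian limit is familiar from quantum local asymptotic normality (\cite{kg,fy}). Here we must also follow moments of higher degree and remove the bias exactly.

Put
\[
\xi_n(f)=\binom nk^{1/2}U_n\big(T_n(f)\Psi^{\otimes n}\big),\qquad
\cl E_{i,n}=\{\xi_n(f);\ f\in g_i+\cl I\mbox{ real},\ \deg f\le n\}.
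\]

\begin{lemma}\label{lem:constraint}
(a) For every $\xi\in\cl E_i$, $\dist(\xi,\cl E_{i,n})\to0$.

(b) If vectors of $\cl E_{i,n}$ are bounded and converge weakly along a subsequence, their limit lies in $\cl E_i$.
\end{lemma}
{\bf Proof.} \ Let $\lambda_{n,j}=\big(\binom nk/\binom nj\big)^{1/2}$, so that $\xi_n(f)=\sum_j\lambda_{n,j}\widehat{f^{(j)}}$ by Lemma \ref{lem:fock}. For $l<j$ we have $\lambda_{n,j}/\lambda_{n,l}\to0$. Hence $\xi_n(g_i)\to\widehat{g_i^{(k)}}$, and $\xi_n(f/\lambda_{n,j})\to\widehat{f^{(j)}}$ for every real $f\in\cl I\cap\mm^j$. This proves (a) on a dense subset of $\cl E_i$, and so on all of it.

For (b), let $f_n\in\cl I$ be real, and let $\xi_n(f_n)$ be bounded with weak limit $\zeta$. We must show that $\zeta\in\cl E_0$. Its vacuum component is zero because $f_n(\rho)=0$. Fix $j\ge1$. The map $h\mapsto\widehat h$ is injective on the finite dimensional space of forms of degree $j$. So $\lambda_{n,j}f_n^{(j)}$ converges to a real form $h$, and $\widehat h$ is the $j$-particle component of $\zeta$.

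For $l<j$, the forms $\lambda_{n,l}f_n^{(l)}$ are bounded, so $\lambda_{n,j}f_n^{(l)}\to0$. Thus the Taylor polynomials of order $j$ of $\lambda_{n,j}f_n$ at $\rho$ converge to $h$. The Taylor polynomials of order $j$ of the real elements of $\cl I$ form a finite dimensional space, which is closed. Therefore $h\in\cl I_j$.\hfill$\Box$

\medskip
By Lemma \ref{lem:constraint} and the weak lower semicontinuity of the norm,
\begin{equation}\label{eq:scalar}
\binom nk\beta_n=\sum_i\dist(0,\cl E_{i,n})^2\ \longrightarrow\ \sum_i\dist(0,\cl E_i)^2=\gamma .
\end{equation}
If $\gamma$ were zero, every $g_i^{(k)}$ would lie in $\cl I_k$, so every $g_i$ would lie in $\cl I+\mm^{k+1}$. This contradicts the definition of $k$, and hence $\gamma>0$.

For a permutation invariant operator $T$ on $\cl H^{\otimes n}$, left and right multiplication by $T$ preserve $\Sym^n\cl K$. Transport them to $\cl F$ by $U_n$, extend them by zero, and call the results $\pi_n(T)$ and $\pi_n'(T)$. The map $\pi_n$ is a $*$-homomorphism whose range commutes with that of $\pi_n'$. Also, $\pi_n(I)\to I$ strongly.

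Let $X$ be hermitian with $\tr\rho X=0$, and let $X^{(n)}=n^{-1/2}\sum_lX_{\{l\}}$. Left multiplication by $X$ on $\cl K$ has the form $|u\rangle\langle\Psi|+|\Psi\rangle\langle u|+Y$, where $u=X\Psi$ and $Y$ acts on $\cl K_0$. Hence, on the range of $U_n$,
\[
\pi_n(X^{(n)})=a^\dagger(u)\sqrt{1-N/n}+\sqrt{1-N/n}\,a(u)+n^{-1/2}\widetilde Y,
\]
where $N$ is the number operator and $\widetilde Y$ is the additive second quantization of $Y$. This converges to $\Phi(u)$ on the vectors with finitely many particles, which form a core. The same argument applies to right multiplication. By Theorems VIII.21 and VIII.25 of \cite{rs},
\begin{equation}\label{eq:weyl}
\pi_n(e^{{\rm i}X^{(n)}})\to e^{{\rm i}\Phi(X\Psi)},\qquad
\pi_n'(e^{{\rm i}X^{(n)}})\to W_X:=e^{{\rm i}\Phi(\Psi X)}\qquad\mbox{strongly}.
\end{equation}

We use two results of Araki \cite{araki} on the von Neumann algebra generated by $\{e^{{\rm i}\Phi(v)};v\in L\}$, where $L$ is a closed real subspace. Its commutant is the algebra of the symplectic complement of $L$. Moreover, $\Omega$ is cyclic for it if $L+{\rm i}L$ is dense.

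The real subspaces $\{X\Psi\}$ and $\{\Psi X\}$ of $\cl K_0$ are symplectic complements of each other. Indeed, $\tr(\Psi X\Psi X')$ is real for hermitian $X$ and $X'$, and each subspace has half the real dimension of $\cl K_0$. Each of them spans $\cl K_0$ over $\C$. Hence $\cl M$ is the commutant of $\{W_X\}$, and the vectors $W_X\Omega$ span a dense subspace of $\cl F$.

\begin{lemma}\label{lem:povm}
(a) If bounded operators $\pi_n(S_n)$ converge weakly along a subsequence, with $\sup_n\|S_n\|<\infty$, their limit lies in $\cl M$.

(b) For every finite POVM $\{M_a\}$ in $\cl M$, there are permutation invariant POVM's $\{M_{a,n}\}$ on $\cl H^{\otimes n}$ such that $\pi_n(M_{a,n})\to M_a$ strongly.
\end{lemma}
{\bf Proof.} \ By (\ref{eq:weyl}) for $X$ and $-X$, the limit in (a) commutes with every $W_X$. This proves (a).

For (b), recall that on bounded sets of self-adjoint operators on $\cl F$, the strong topology is metrizable and the continuous functional calculus is strongly continuous. By Kaplansky's density theorem, $M_a$ is a strong limit of self-adjoint contractions in the linear span of the operators $e^{{\rm i}\Phi(X\Psi)}$. By (\ref{eq:weyl}), each of these is the strong limit of a bounded sequence $\pi_n(S_n)$ with $S_n$ hermitian. Apply the function $t\mapsto\min(\max(t,0),1)$ and take a diagonal sequence. This gives $0\le N_{a,n}\le I$ with $\pi_n(N_{a,n})\to M_a$.

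Put $\Sigma_n=\sum_aN_{a,n}$ and $\phi(t)=\max(t,1)^{-1/2}$. Then $\pi_n(\Sigma_n)\to I$. The operators $\phi(\Sigma_n)N_{a,n}\phi(\Sigma_n)$ have sum at most $I$, and their images under $\pi_n$ converge to $M_a$. Add the deficit, whose image tends to zero, to one of them.\hfill$\Box$

\subsubsection*{Lower bound}

Let $\Gamma_0=\liminf\binom nkB_n$, which is finite by (\ref{eq:scalar}) and Lemma \ref{lem:reduce}. Along a subsequence, choose permutation invariant unbiased estimators whose MSE, multiplied by $\binom nk$, tends to $\Gamma_0$. Multiply their outcomes by $\binom nk^{1/2}$, apply $\pi_n$, and call the resulting operator valued measures $\widetilde M_n$. With $\mu_n=\langle\Omega,\widetilde M_n(\cdot)\Omega\rangle$, we have
\[
\int|x|^2d\mu_n\to\Gamma_0,\qquad\int x_i\widetilde M_n(dx)\Omega\in\cl E_{i,n}.
\]
These vectors are bounded by Proposition \ref{prop:holevo}(a). Pass to a further subsequence on which they converge weakly, to vectors $\xi_i$. By Lemma \ref{lem:constraint}(b), $\xi_i\in\cl E_i$.

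Since $C_0(\R^m)$ is separable, we may also assume that $\int\varphi\,d\widetilde M_n$ converges weakly for every $\varphi\in C_0(\R^m)$. By Lemma \ref{lem:povm}(a) and the Riesz theorem, the limit is $\int\varphi\,dM$, where $M$ is a positive measure with values in $\cl M$ and $M(\R^m)\le I$. By lower semicontinuity, $\int|x|^2\langle\Omega,M(dx)\Omega\rangle\le\Gamma_0$.

It remains to identify the first moments of $M$. The contraction $W_n=\pi_n'(e^{{\rm i}X^{(n)}})$ commutes with $\widetilde M_n(E)^{1/2}$ for every Borel set $E$. So the complex measure $\nu_n=\langle W_n\Omega,\widetilde M_n(\cdot)\Omega\rangle$ satisfies $|\nu_n|\le\mu_n$, and
\[
\int_{|x|>R}|x|\,d|\nu_n|\le C/R .
\]
The same bound holds for $\nu=\langle W_X\Omega,M(\cdot)\Omega\rangle$. Since $\nu_n\to\nu$ on $C_0(\R^m)$, their first moments converge. That is,
\[
\langle W_X\Omega,\xi_i\rangle=\Big\langle W_X\Omega,\int x_iM(dx)\Omega\Big\rangle
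\]
for all $X$. Hence $\int x_iM(dx)\Omega=\xi_i$. Assigning $I-M(\R^m)$ to the outcome $0$ makes $M$ a POVM and changes neither the first nor the second moments. Therefore $\Gamma\le\Gamma_0$.

\subsubsection*{Upper bound}

Let $M$ be admissible in Definition \ref{def:Gamma}, with finite cost $\Gamma_1$ and first moment vectors $\xi_i$. Fix $0<\epsilon<1$. Round the outcomes to a finite set, without increasing their length and with mean square change at most $\epsilon^2$. By Proposition \ref{prop:holevo}(a), we obtain a finite POVM $\{M_a\}$ with outcomes $x_a$ such that
\[
\sum_a|x_a|^2\langle\Omega,M_a\Omega\rangle\le\Gamma_1,\qquad
\sum_i\Big\|\xi_i-\sum_ax_{a,i}M_a\Omega\Big\|^2\le\epsilon^2 .
\]
Take $M_{a,n}$ from Lemma \ref{lem:povm}(b). By Lemma \ref{lem:constraint}(a), take real $f_{i,n}\in g_i+\cl I$ with $\xi_n(f_{i,n})\to\xi_i$. The hermitian operators
\[
\Delta_{i,n}=\binom nk^{1/2}T_n(f_{i,n})-\sum_ax_{a,i}M_{a,n}
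\]
then satisfy $\limsup_n\sum_i\tr\rho^{\otimes n}\Delta_{i,n}^2\le\epsilon^2$.

Consider the following randomized estimator. With probability $1-\epsilon$, measure $\{M_{a,n}\}$ and report $x_a/(1-\epsilon)$. With probability $\epsilon/m$ for each $i$, measure $\Delta_{i,n}$ and report $m/\epsilon$ times the result in coordinate $i$, and zero elsewhere. Finally divide the report by $\binom nk^{1/2}$. The first moment operators are $T_n(f_{i,n})$, so the estimator is exactly unbiased. Its MSE gives
\[
\limsup_{n\to\infty}\binom nkB_n\le\frac{\Gamma_1}{1-\epsilon}+m\epsilon .
\]
Letting $\epsilon\to0$ and $\Gamma_1\to\Gamma$ proves that $\binom nkB_n\to\Gamma$. Lemma \ref{lem:reduce} and (\ref{eq:scalar}) give $\gamma\le\Gamma\le m\gamma$.

\subsubsection*{The case $k=1$}

By (\ref{eq:zariski}), $\Gamma\ge C^H$. For the converse we use Holevo's Gaussian measurement (\cite{holevo}). Let $X$ attain $C^H$, and put $Z=Z(X)$. The vectors $u_i=X_i\Psi$ lie in $\cl E_i$ and have Gram matrix $Z$. Choose $w_i\in\C^m$ with Gram matrix $|\Im Z|-{\rm i}\Im Z\ge0$. The vectors $u_i\oplus w_i$ have a real Gram matrix, so the fields $\Phi(u_i\oplus w_i)$ commute.

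Compress their joint spectral measure by the vacuum of the auxiliary modes. The Fourier transform of this POVM at $\lambda$ is a scalar multiple of $e^{{\rm i}\Phi(\sum_i\lambda_iu_i)}$, so the POVM has values in $\cl M$. Its first moment vectors are the $u_i$, and its cost is $\sum_i(\|u_i\|^2+\|w_i\|^2)=C^H$.\hfill$\Box$

\subsection{Proof of Theorem \ref{th:sld}}

Truncating the outcomes does not increase the MSE, and the means converge as the truncation is removed. So we may assume that $T=\int xM_n(dx)$ is bounded. Let $E_l$ be the partial expectation in the state $\rho$ on the $l$-th factor. Put $T_S=\prod_{l\in S}(1-E_l)\prod_{l\notin S}E_l\,T$, regarded as an operator on the factors in $S$. Then $T=\sum_ST_S$, and $E_lT_S=0$ for $l\in S$. Hence
\[
V_\theta(M_n)\ge\tr\rho^{\otimes n}T^2=\sum_S\tr\rho^{\otimes S}T_S^2,\qquad
e_n(\tau)-e_n(\rho)=\sum_{S\ne\emptyset}\tr T_S(\tau-\rho)^{\otimes S}.
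\]
The computation in (\ref{eq:point}), with $s=1/2$, gives
\[
\big|\tr T_S(\tau-\rho)^{\otimes S}\big|^2\le\chi(\tau)^{|S|}\tr\rho^{\otimes S}T_S^2 .
\]
For $|S|=1$, its first step alone gives the factor $\chi^S(\tau)$ instead. Schwarz's inequality in $S$ yields (\ref{eq:sld}).

In (a), $|e_n(\rho_\eta)-e_n(\rho)|\ge|g(\eta)|/3$, and the braces in (\ref{eq:sld}) are at most $Q_{1/2}(\rho_\eta)^n$. This proves (a).

In (b), let $\tau=\rho_{\theta+h/c_n}$. We have $n\chi^S(\tau)\le n\chi(\tau)\le Q_1(\tau)^n-1$. So $J^S\le J^R$, and $\limsup_nn\chi(\tau)=O(h^2)$. It follows that
\[
\limsup_{n\to\infty}\big\{(1+\chi(\tau))^n-1-n\chi(\tau)\big\}=O(h^4).
\]
The assumption on the bias gives $c_n(e_n(\tau)-e_n(\rho))\to hg'$. If $v=\liminf c_n^2V_\theta(M_n)$ is finite, (\ref{eq:sld}) therefore gives
\[
h^2(g')^2\le v\Big\{\limsup_{n\to\infty}n\chi^S(\tau)+O(h^4)\Big\}.
\]
Divide by $h^2$ and let $h\to+0$.\hfill$\Box$

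\section{Discussions}\label{sec:disc}

We have determined the asymptotics of the least MSE of unbiased estimators for arbitrary finite dimensional models. The answer depends on the model only through its polynomial equations. Their leading forms at the true state determine the power law and its constant. Their complex solutions determine the exponent. In particular, rates such as $n^{-3/2}$, $(\log n)/n^2$ or $e^{-\sqrt n}$ never occur, however irregular the model is.

As in Barankin's theory, the estimators attaining the bounds are unbiased on the whole model but are tuned to the point $\theta$. We have not determined which exponents one estimator can reach at several points simultaneously.

Several other problems remain. Theorems \ref{th:exp} and \ref{th:power} use the finite dimension of $\cl H$ and the invertibility of the true state. Theorem \ref{th:exp} does not identify the polynomial factor. Finally, when $m\ge2$ and $k\ge2$, we know $\Gamma$ as an infinite dimensional convex minimization, and the explicit number $\gamma$ gives it only within a factor $m$.

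\end{document}
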